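# The all-ones vector has rank one: a short proof of the characterization of rank-metric equivalences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martínez-Peñas characterized in five ways the linear isomorphisms between Galois closed subspaces that preserve rank weight. We give a short proof from the definitions. Rank weight can be computed in any basis defined over the small field. Applying this to the image of one vector, the sum of the basis vectors, gives the classification. The proof shows that $N+1$ test vectors of weight one suffice in dimension $N$, which is optimal, and it works over every field extension. We also derive his formulas relating generalized rank and Hamming weights.

## 1. The theorem

Let $K=\mathbb F_q$ and $L=\mathbb F_{q^m}$. Vectors are rows, and subspaces of $L^n$ are $L$-linear. A vector or matrix is *rational* if its entries lie in $K$.

Fix a $K$-basis $(\alpha_i)$ of $L$. Every $c\in L^n$ is uniquely $c=\sum_i\alpha_i c^{(i)}$ with rational *components* $c^{(i)}$. The *rank support* $G(X)$ of a set $X\subseteq L^n$ is the $K$-span of the components of all its elements. Its *rank weight* is
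$$\operatorname{wt}(X)=\dim_K G(X).$$
We write $\operatorname{wt}(c)$ for $\operatorname{wt}(\{c\})$. A subspace $U$ is *Galois closed* if $U^q=U$, where the $q$-th power acts on each coordinate.

The main structural theorem of [MP], Theorem 5 there, is the equivalence of (1)–(5′) below. Condition (0) is added here.

**Theorem 1.** *Let $V\subseteq L^n$ and $V'\subseteq L^{n'}$ be Galois closed, and let $\phi:V\to V'$ be an $L$-linear isomorphism. The following are equivalent.*

- **(1)** *$\phi$ sends vectors of weight $1$ to vectors of weight $1$.*
- **(2)** *$\operatorname{wt}(\phi(c))=\operatorname{wt}(c)$ for every $c\in V$.*
- **(3)** *$\operatorname{wt}(\phi(D))=\operatorname{wt}(D)$ for every subspace $D\subseteq V$.*
- **(4)** *$\phi(U)$ is Galois closed for every Galois closed $U\subseteq V$.*
- **(5)** *There are $\beta\in L^\times$ and $A\in K^{n\times n'}$ with $\phi(c)=\beta cA$ for every $c\in V$.*
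- **(5′)** *$\phi=\beta\phi'$, where $\beta\in L^\times$ and $\phi':V\to V'$ is an $L$-linear isomorphism sending rational vectors to rational vectors.*

*If $V\ne0$ and $v_1,\dots,v_N$ is any rational basis of $V$, they are also equivalent to:*

- **(0)** *$\phi(v_1),\dots,\phi(v_N)$ and $\phi(v_1+\dots+v_N)$ have weight $1$.*

## 2. Previous proofs and what is new

Berger [B] classified the linear rank isometries of $L^n$. Martínez-Peñas [MP] proved the full statement (1)–(5′), allowing different lengths. His is the simplest proof of the full statement that I know. It has three steps.

- **(1)⇒(5)** adapts Berger's argument. Write $\phi(v_j)=\beta_ju_j$ with $u_j$ rational. If two of the scalars are $K$-independent, extend them to a basis of $L$, deduce that $\phi(v_i+v_j)$ has weight $2$, and reach a contradiction. Then combine the pairwise ratios.
- **(5)⇒(4)** computes the action of Frobenius in bases of $V$, $V'$ and $L$.
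- **(4)⇒(3)** counts Galois closed subspaces to show that $\phi$ commutes with the Galois closure $D\mapsto D^*=\sum_i D^{q^i}$. It then uses $\operatorname{wt}(D)=\dim D^*$. That formula rests on Stichtenoth's results on trace and subfield codes [S] and on the identity $G(D)=\operatorname{Tr}(D)$ of Jurrius and Pellikaan [JP].

Berhuy, Fasel and Garotta [BFG] later proved $\operatorname{wt}(D)=\dim D^*$ without traces, for all finite extensions. This simplifies an input to the third step. The treatments of isometries in [Mo], [JP] and [ALNW] refer to Berger for the classification itself.

The proof below replaces all three steps.

1. The pairwise argument by contradiction becomes the single identity $(*)$ in Section 3. No second basis of $L$ is chosen, so we do not need to know that weight is independent of that basis.
2. Conditions (3) and (4) are read off directly from (5′). Galois closures, the formula $\operatorname{wt}(D)=\dim D^*$, the counting argument and the Frobenius computation are not needed.

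To my knowledge, the criterion (0) and its optimality have not been recorded before.

The three elementary facts that open the proof are known (see [S], [JP], [BFG], [MP2]), and the echelon-form proof of the third is folklore. Writing $\phi(v_j)=\beta_ju_j$ is also the first move of the earlier proof. Testing the sum of a basis is the classical device by which a projective frame determines a projective transformation.

## 3. The proof

This section uses only the definitions and elementary linear algebra.

**(A)** *If $u_1,\dots,u_N$ are independent rational vectors, the map $x\mapsto\sum_jx_ju_j$ preserves the weight of every subset of $L^N$.*

Let $B$ be the matrix with rows $u_j$. The components of $xB$ are $x^{(i)}B$. Hence $G(XB)=G(X)B$, and multiplication by $B$ is injective.

**(B)** *A nonzero vector has weight $1$ if and only if it is a multiple of a rational vector. Moreover, $\operatorname{wt}(Lc)=\operatorname{wt}(c)$ for every $c$.*

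For rational $u$ and $a_i\in K$, we have $c^{(i)}=a_iu$ for all $i$ exactly when $c=(\sum_i a_i\alpha_i)u$. For the second claim, the components of $\lambda c=\sum_i(\lambda\alpha_i)c^{(i)}$ are $K$-combinations of the $c^{(i)}$.

**(C)** *A subspace $U$ is Galois closed if and only if it has a rational basis.*

A rational basis of $U$ is also a basis of $U^q$. Conversely, Frobenius sends the unique reduced row echelon basis of $U$ to that of $U^q$. If $U^q=U$, it therefore fixes every entry of this basis, so the basis is rational.

**Proof of Theorem 1.** The case $V=0$ is trivial. Otherwise let $v_1,\dots,v_N$ be a rational basis of $V$, which exists by (C).

**(0)⇒(5).** By (B), $\phi(v_j)=\beta_ju_j$ with $\beta_j\in L^\times$ and $u_j$ rational. The $u_j$ are independent because $\phi$ is injective. By (A),
$$1=\operatorname{wt}\bigl(\phi(v_1+\dots+v_N)\bigr)=\operatorname{wt}(\beta_1u_1+\dots+\beta_Nu_N)=\operatorname{wt}\bigl((\beta_1,\dots,\beta_N)\bigr).\tag{$*$}$$
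By (B), $(\beta_1,\dots,\beta_N)=\beta(a_1,\dots,a_N)$ with $\beta\in L^\times$ and $a_j\in K$. Since the $v_j$ are independent vectors of $K^n$, some rational matrix $A$ satisfies $v_jA=a_ju_j$ for all $j$. Then $\phi(c)=\beta cA$ holds on a basis of $V$, hence on $V$.

**(5)⇒(5′).** Take $\phi'=\beta^{-1}\phi$.

**(5′)⇒(3) and (4).** We have $\phi(D)=\phi'(D)$ for every subspace $D\subseteq V$. The set $X$ of coordinate vectors of $D$ in the rational basis $(v_j)$ is also the set of coordinate vectors of $\phi'(D)$ in the rational basis $(\phi'(v_j))$. By (A), both subspaces have weight $\operatorname{wt}(X)$, which gives (3). Also, $\phi'$ sends a rational basis of $U$ to a rational basis of $\phi(U)$, which gives (4) by (C).

**(3)⇒(2)⇒(1)⇒(0).** These are immediate from (B), taking $D=Lc$ for the first.

**(4)⇒(1).** By (B) and (C), a nonzero $c$ has weight $1$ exactly when $Lc$ is Galois closed. Now use $\phi(Lc)=L\phi(c)$. ∎

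## 4. Three remarks

**Optimality of (0).** Suppose $L\ne K$ and $N\ge2$. Then no set of at most $N$ weight-one test vectors suffices.

To see this, rescale the test vectors to be rational. They either form a basis of $V$ or span a proper subspace. In both cases there is a rational basis $(v_j)$ of $V$ such that each test vector lies in $\langle v_1,\dots,v_{N-1}\rangle_L$ or in $Lv_N$. Consider the automorphism that fixes $v_1,\dots,v_{N-1}$ and multiplies $v_N$ by some $\lambda\notin K$. It passes every test. But by (A), it sends $\sum_j v_j$ to a vector of weight $\operatorname{wt}((1,\dots,1,\lambda))=2$.

**Arbitrary fields.** Let $L/K$ be any field extension, possibly infinite or inseparable. Following [BFG], read "Galois closed" as "having a rational basis". Then (C) is a definition, and the rest of Section 3 holds word for word.

**The Hamming analogue** ([MP, Theorem 4]). Replace rank weight by Hamming weight, and Galois closed subspaces by coordinate subspaces. Condition (1) gives $\phi(e_j)=\beta_je_{\sigma(j)}$, and $\sigma$ is a bijection because $\phi$ is. So $\phi$ is monomial. Monomial maps satisfy (2), (3) and (4), and each of these, applied to a coordinate line, gives (1).

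Thus both kinds of isometry are diagonal in suitable rational bases. In the rank metric the all-ones vector also has weight one, and by $(*)$ this forces the diagonal entries to be proportional over $K$.

## 5. Generalized rank and Hamming weights

Theorem 1 does not depend on this section. Here we show that the same facts give the other comparison theorems of [MP], namely Theorems 1–3, 6 and 7 there. We do not treat its decoding theorem or the duality theorem that it quotes from Ducoat.

Let $\operatorname{wt}_H(D)$ be the number of coordinates that are not identically zero on $D$.

**Proposition 2.** *For every subspace $D\subseteq L^n$:*

- **(a)** $\operatorname{wt}(D)=\min\{\dim U: U\supseteq D\text{ is Galois closed}\}$.
- **(b)** $\operatorname{wt}(D)=\min\{\operatorname{wt}_H(DP):P\in\mathrm{GL}_n(K)\}$.
- **(c)** $\operatorname{wt}(D)=n-\dim_K(D^\perp\cap K^n)$. *This is also the dimension of the $K$-span of the columns of a generator matrix of $D$.*
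- **(d)** *If $\operatorname{wt}_H(D)\le m$, in particular if $n\le m$, then* $\operatorname{wt}_H(D)=\max\{\operatorname{wt}(\psi(D)):\psi\text{ is monomial}\}$.

Trace-free proofs of (a) and of the first formula in (c) also appear in [BFG]. The column viewpoint is developed in [R].

*Proof.* (a) If $D$ lies in a space with a rational basis of size $s$, then (A) gives $\operatorname{wt}(D)\le s$. Conversely, the $L$-span of $G(D)$ contains $D$, is Galois closed, and has dimension at most $\operatorname{wt}(D)$.

(b) Coordinate subspaces are Galois closed, so (A) and (a) give $\operatorname{wt}(D)=\operatorname{wt}(DP)\le\operatorname{wt}_H(DP)$. Equality holds when $P$ sends a basis of $G(D)$ to unit vectors, because $D$ lies in the $L$-span of that basis.

(c) For rational $y$, the product $d\cdot y=\sum_i\alpha_i(d^{(i)}\cdot y)$ vanishes exactly when every $d^{(i)}\cdot y$ does. So $D^\perp\cap K^n$ is the orthogonal space of $G(D)$ in $K^n$. It is also the space of $K$-linear relations among the columns.

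(d) We always have $\operatorname{wt}(\psi(D))\le\operatorname{wt}_H(\psi(D))=\operatorname{wt}_H(D)$. Let $g_1,\dots,g_w$ be the nonzero columns of a generator matrix, so $w=\operatorname{wt}_H(D)\le m$. Rescale them one at a time. The line $Lg_j$ has $K$-dimension $m>j-1$, so some multiple of $g_j$ lies outside the $K$-span of the columns already chosen. The new columns are $K$-independent, and (c) gives equality. ∎

Part (b) is [MP, Theorem 1], since passing to coordinates in a rational basis of $L^n$ is multiplication by an element of $\mathrm{GL}_n(K)$.

Now let $C_2\subsetneq C_1\subseteq L^n$ be subspaces of dimensions $k_2<k_1$, and let $1\le r\le k_1-k_2$. Call $D$ *admissible* if $D\subseteq C_1$, $D\cap C_2=0$ and $\dim D=r$. The relative generalized Hamming weight $M_{H,r}(C_1,C_2)$ is the least Hamming weight of an admissible $D$. The relative generalized rank weight [KMU] is
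$$M_{R,r}(C_1,C_2)=\min\bigl\{\dim U: U\text{ is Galois closed},\ \dim\bigl((C_1\cap U)/(C_2\cap U)\bigr)\ge r\bigr\}.$$
Taking $C_2=0$ gives the generalized weights of a single code.

**Corollary 3** ([MP, Theorems 2 and 3]). *Let $\Gamma$ be a generator matrix of $C_1$ whose first $k_2$ rows generate $C_2$. Then*
$$\begin{aligned}
M_{R,r}(C_1,C_2)&=\min_{D\text{ admissible}}\operatorname{wt}(D)\\
&=\min_{P\in\mathrm{GL}_n(K)}M_{H,r}(C_1P,C_2P)\\
&=n-\max_W\ \dim_K\{y\in K^n:y\Gamma^T\in W\},
\end{aligned}$$
*where $W$ ranges over the $(k_1-r)$-dimensional subspaces of $L^{k_1}$ whose projection to the first $k_2$ coordinates is surjective.*

*Proof.* The inequality in the definition of $M_{R,r}$ says exactly that $U$ contains an admissible $D$. So (a) gives the first formula. Applying (b) and exchanging the two minima gives the second.

For the third, $W\mapsto D=W^\perp\Gamma$ is a bijection from the $(k_1-r)$-dimensional subspaces of $L^{k_1}$ to the $r$-dimensional subspaces of $C_1$. We have $D\cap C_2=0$ exactly when $W^\perp$ contains no nonzero vector supported on the first $k_2$ coordinates. This is the stated surjectivity. Finally, $y\in D^\perp$ exactly when $y\Gamma^T\in W$, so (c) applies. ∎

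By Theorem 1, the rank equivalences of $L^n$ act on subspaces exactly as the matrices in $\mathrm{GL}_n(K)$ do. Hence (b) and Corollary 3 give the two minimum formulas of [MP, Theorem 6]. Part (d) gives its two maximum formulas, since the last generalized weight of a code is the weight of the whole code.

The transfer of bounds, [MP, Theorem 7], follows as in that paper. Suppose that $g$ is nondecreasing and that $f(M_{H,r})\ge g(M_{H,s})$ for all code pairs in $L^n$ of dimensions $k_2<k_1$. Choose $P$ attaining the minimum for $r$ in Corollary 3. Then
$$f\bigl(M_{R,r}(C_1,C_2)\bigr)=f\bigl(M_{H,r}(C_1P,C_2P)\bigr)\ge g\bigl(M_{H,s}(C_1P,C_2P)\bigr)\ge g\bigl(M_{R,s}(C_1,C_2)\bigr).$$
So the same bound holds for generalized rank weights.
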